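\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dist}{\operatorname{dist}}
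\newcommand{\GLt}{\widetilde{\mathrm{GL}}^+\!(2,\RR)}

\begin{document}

\title[Fourier-Mukai transforms and Gepner equations]{Elliptic fibrations, Fourier-Mukai transforms, and Gepner equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lo showed that the relative Fourier-Mukai transform of a Weierstra{\ss} elliptic surface matches two families of Bridgeland stability conditions. We prove such a correspondence for elliptic fibrations of every dimension, and we determine when the two stability conditions can be taken to be the same. If the fibers are integral, a group of relative Fourier-Mukai transforms fixes a stability condition up to the $\CC$-action if and only if it acts on the numerical Grothendieck group through a finite group. For arbitrary fibers, we give a necessary and sufficient condition for a geometric fixed point. In particular, every smooth Weierstra{\ss} fibration has Gepner-type stability conditions with the full support property.
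\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The Fourier-Mukai transform of an elliptic curve sends semistable sheaves to shifts of semistable sheaves. In Bridgeland's language, it fixes a stability condition up to a rotation of the phases. For the relative transform $\Phi$ of a Weierstra{\ss} elliptic surface, Lo \cite[Theorem 11.7]{Lo} obtained a correspondence
\begin{equation}\label{eq:corr}
 \Phi\cdot\sigma=\sigma'\cdot g,\qquad g\in\GLt,
\end{equation}
between two explicit families of stability conditions. His polarisations lie in the span of the section and the fiber, his $B$-fields are multiples of the fiber, and both are subject to integrality conditions. Lo and Martinez \cite{LM} removed the integrality conditions at large volume and allowed more $B$-fields. Yoshioka \cite{Yo} studied the question on further elliptic surfaces.

The strongest form of \eqref{eq:corr}, and the exact analogue of the statement on a curve, is Toda's \emph{Gepner equation} \cite{To}
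\begin{equation}\label{eq:gep}
 \Phi\cdot\sigma=\sigma\cdot(s),\qquad s\in\CC .
\end{equation}
When the section has even self-intersection, Lo solved \eqref{eq:corr} with $\sigma'=\sigma$ for one twist of the Poincar\'e transform, and derived solutions of \eqref{eq:gep} \cite[Section 13]{Lo}. Gepner points have recently been constructed for categories attached to hypersurfaces \cite{O1,Wu,ALT}. Stability conditions are now known to exist on all smooth projective varieties \cite{Li,L+}, but the construction takes place at large volume, whereas \eqref{eq:gep} with $s\notin\ZZ$ prescribes the volume of the fiber.

In this article we treat both equations for a flat morphism $p:X\to B$ of smooth complex projective varieties with one-dimensional fibers, where $B$ has any positive dimension. Let $L$ be a very ample line bundle on $B$ and $H=p^*c_1(L)$. Our results are as follows, the main one being (3).
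\begin{itemize}
\item[(1)] Let $Z:K_{\mathrm{num}}(X)\to\CC$ be any homomorphism that defines a twisted slope stability on fiber sheaves. For $t\gg0$, there is a canonical geometric stability condition $\sigma_{Z,t}$, with the full support property, whose central charge is exactly $Z\circ e^{-itH}$ (Theorems \ref{thm:rigid} and \ref{thm:exist}).
\item[(2)] A relative Fourier-Mukai transform $\Phi$ satisfies $\Phi\cdot\sigma_{Z,t}=\sigma_{Z\circ\Phi^{-1},t}$ up to an even shift if and only if $\Phi^{-1}$ sends points to shifts of $Z$-stable sheaves. If the fibers are integral of genus one, this holds for every $\Phi$ and every $Z$ (Theorem \ref{thm:corr}).
\item[(3)] Suppose the fibers are integral of genus one, and $G$ is a group of relative Fourier-Mukai autoequivalences. There is one $\sigma$ satisfying a Gepner equation for every $\Phi\in G$ if and only if the image of $G$ in $\mathrm{GL}(K_{\mathrm{num}}(X))$ is finite. For arbitrary fibers, a geometric solution exists if and only if the image is finite and the problem can be solved on the fibers (Theorem \ref{thm:gepner}).
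\item[(4)] For integral genus one fibers, and within a class of stability conditions containing all the $\sigma_{Z,t}$, no further $\Phi$ arise if $(s)$ is replaced by an element of $\GLt$ (Proposition \ref{prop:GL}). This contrasts with the case of an elliptic curve.
\item[(5)] On every smooth Weierstra{\ss} fibration with section $\Theta$ and Poincar\'e transform $\Phi$, the functor $\OO_X(-\Theta)\otimes\Phi[1]$ has Gepner points with $s=\frac13$. The twist of $\Phi[1]$ by $N\in\Pic(B)$ has a Gepner point if and only if $N^2\equiv(R^1p_*\OO_X)^*$ (Corollary \ref{cor:weier}).
\end{itemize}
For example, (5) applies to smooth Weierstra{\ss} Calabi-Yau varieties of every dimension.

There are two limitations. Our lower bound on $t$ is not effective, so on surfaces we do not recover the explicit parameter range of \cite{Lo}. Also, when there are non-integral fibers, we do not decide the existence of non-geometric Gepner points.

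\subsection{Outline and summary}
Section \ref{sec:prelim} collects the results we quote. In Section \ref{sec:slow} we study \emph{slow} stability conditions, for which tensoring with $L$ moves phases by less than $1$. This is a uniform and relative version of Li's restriction property \cite{Li}. We prove that a slow geometric stability condition is determined, up to an even shift, by its central charge. The model for this result is the uniqueness theorem on products of curves in \cite{LMPSZ}. It reduces \eqref{eq:corr} and \eqref{eq:gep} to equations between central charges, and replaces the comparison of hearts in \cite{Lo}.

The remaining task is to realise a given central charge. In Section \ref{sec:flow} we assume that $B$ lies in a power of an elliptic curve, and show that the volume of $B$ can be increased indefinitely, starting from any stability condition. This is an intrinsic form of Liu's construction on products \cite{Liu}, and it uses his quadratic form. Section \ref{sec:conc} contains the key estimate: as the volume of $B$ grows, the class of an object divided by its mass approaches the span of the fiber classes, uniformly in the object. As a result, the central charge can be changed at will away from the fiber classes.

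In Section \ref{sec:exist} we remove the assumption on $B$ by Li's covering and descent method \cite{Li}. The proof passes through the auxiliary case $X=B$, where prescribed large-volume charges were obtained for threefolds with trivial canonical bundle in \cite{O2}. Section \ref{sec:corr} proves the correspondence, and Section \ref{sec:gepner} solves the Gepner equation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We work over $\CC$, and functors between derived categories are derived. For a smooth projective variety $X$ we put $\Lambda=K_{\mathrm{num}}(X)$ and fix a norm on $\Lambda_\RR$. The Chern character identifies $\Lambda_\QQ$ with the ring of rational cycles modulo numerical equivalence, so divisor classes act on $\Lambda_\CC$. A \emph{charge} is a homomorphism $\Lambda\to\CC$, extended $\CC$-linearly to $\Lambda_\CC$.

We write $\Stab(X)$ for the space of stability conditions $\sigma=(Z,\Pc)$ with the support property on $\Lambda$. Thus $\|[F]\|\le C\,m_\sigma(F)$ for all $F$, where $m_\sigma$ is the mass. In particular, the masses of nonzero objects have a positive lower bound. We set
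\[
 \|U\|_\sigma=\sup_{F\ne0}\frac{|U(F)|}{m_\sigma(F)},\qquad
 \dist(\sigma,\sigma')=\sup_{F\neq0,\ \pm}|\phi^\pm_\sigma(F)-\phi^\pm_{\sigma'}(F)| .
\]
One has $\dist(\sigma,\sigma')\le\delta$ if and only if $\Pc'(\phi)\subset\Pc[\phi-\delta,\phi+\delta]$ for all $\phi$ \cite[Lemma 6.1]{Br1}. The group actions are
\begin{gather*}
 \Phi\cdot\sigma=(Z\circ\Phi^{-1},\Phi\Pc),\qquad \sigma\cdot(T,f)=(T^{-1}Z,\Pc\circ f),\\
 \sigma\cdot(s)=(e^{-i\pi s}Z,\Pc(\,\cdot+\Re s)).
\end{gather*}
We call $\sigma$ \emph{geometric} if all the skyscraper sheaves $\OO_x$ are stable. They then have a common phase \cite[Proposition 2.9]{FLZ}.

\subsection{Quoted results}
We use the following facts.
\begin{itemize}
\item[(Q1)] Mass is continuous in $\sigma$, additive on direct sums, and subadditive on exact triangles \cite[Proposition 3.3]{Ik}.
\item[(Q2)] On $\Stab(X)$, semistability of an object is a closed condition. Stability of an object is an open condition, and so is being geometric \cite[Section 9]{Br2}, \cite[Proposition 3.3]{BM}.
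\item[(Q3)] For $0<\epsilon<\frac18$, the ball $\{Z+U:\|U\|_\sigma<\sin\pi\epsilon\}$ lifts continuously to $\Stab(X)$ through $\sigma$, and each lift $\tau$ satisfies $\dist(\sigma,\tau)<\epsilon$ \cite[Theorem 7.1]{Br1}, \cite[Lemma 4.5]{Br2}.
\item[(Q4)] $\Pic^0(X)$ acts trivially on $\Stab(X)$ \cite[Section 3.5]{Po}.
\item[(Q5)] Let $\iota:Y\to X$ be a closed subscheme with $\OO_Y\otimes\Pc(\phi)\subset\Pc(\ge\phi)$ for all $\phi$. Then $Z\circ\iota_*$ and the categories $\{F:\iota_*F\in\Pc(\phi)\}$ form a locally finite stability condition on $D^b(Y)$ \cite[Proposition 2.2.1, Corollary 2.2.2]{Po}.
\item[(Q6)] Let $\rho:X'\to X$ be a finite surjection of smooth projective varieties, and let $(Z',\Pc')\in\Stab(X')$ satisfy $\rho^*\rho_*\Pc'(\phi)\subset\Pc'(\le\phi)$ for all $\phi$. Then $Z'\circ\rho^*$ and the categories $\{F:\rho^*F\in\Pc'(\phi)\}$ form a stability condition \cite[Proposition 3.4]{Li}. It lies in $\Stab(X)$, since $\rho^*$ is injective on $\Lambda$.
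\item[(Q7)] If $A$ is very ample on $X$, there is a stability condition $\sigma$, with the support property on the lattice of $A$-Hilbert polynomials, such that $\dist(\sigma,\sigma\otimes A)<1$ \cite[Theorems 6.3, 6.5]{Li}, \cite[Theorem 6.2]{L+}.
\end{itemize}
The inequality in (Q7) comes from the proof of \cite[Proposition 5.4]{Li}. Namely, Li's stability conditions are induced, for $a\gg0$, from a family $\sigma^{a,b}$ on a power of an elliptic curve, on which $A$ acts by $b\mapsto b+2$. Inducing does not increase distances, and $\dist(\sigma^{k^2,0},\sigma^{k^2,2})\le\dist(\sigma^{1,0},\sigma^{1,2/k^2})\to0$.

\subsection{Fibrations and positive charges}
A \emph{fibration} is a flat morphism $p:X\to B$ of smooth projective varieties, with $n=\dim B\ge1$ and fibers $X_b$ of dimension $d=1$. Until the end of Section \ref{sec:exist} we also allow $p=\mathrm{id}_X$, with $d=0$. We omit $p^*$ from the notation for bundles and divisors on $B$.

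A \emph{fiber object} is an object of $D^b(X)$ supported on finitely many fibers. Let $\Lambda_p\subset\Lambda$ be the span of their classes. A charge $Z$ is \emph{positive} if
\[
 Z=c\,Z_{\omega,\beta}\ \text{ on }\Lambda_p,\qquad\text{where } Z_{\omega,\beta}=-\int_Xe^{-\beta-i\omega}\ch,
\]
for some $c\in\CC^*$ and $\RR$-divisors $\omega,\beta$ on $X$ with $\omega$ ample. Then $c=-Z(\OO_x)$, and $Z/c$ is a stability function on the abelian category of fiber sheaves. We call its stable objects \emph{$Z$-stable sheaves}; this is twisted slope stability. A $Z$-stable sheaf has only scalar endomorphisms, so it is a sheaf on some $X_b$.

The next lemma is a variant of \cite[Lemma 10.1]{Br2}.

\begin{lem}\label{lem:geom}
Let $\sigma=(Z,\Pc)\in\Stab(X)$ be geometric, with points of phase $a+1$. Then every fiber sheaf lies in $\Pc(a,a+1]$, the charge $Z$ is positive, and every $\sigma$-stable fiber object is a shift of a $Z$-stable sheaf.
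\end{lem}

\begin{proof}
We may assume $a=0$ and $Z(\OO_x)=-1$. Let $r=\dim X$, let $F$ be a fiber sheaf, and let $S$ be stable of phase $\psi$.

If $\psi>1$, then $\Hom(S,\OO_x[j])=0$ for all $x$ and $j\le0$. So $S$ has cohomology in negative degrees, and $\Hom(S,F)=0$.

Suppose $\psi\le0$. We claim that $\Hom(F,S)=0$, which is clear if $S\cong\OO_x[-1]$. Otherwise $\Hom(\OO_x,S[j])=0$ for all $x$ and $j\le1$. By Serre duality, $S$ is then a bounded complex of vector bundles in degrees $\ge2-r$. The claim follows, since $\Ext^j(F,V)=0$ for any vector bundle $V$ and $j\le r-2$. Hence $F\in\Pc(0,1]$.

On $\Lambda_p$ we can write $Z=-\ch_r+(\beta+i\omega)\ch_{r-1}$ for some $\RR$-divisors $\beta,\omega$, and we have just shown that $\omega$ is $p$-nef. By (Q2), so is every class near $\omega$. Thus $\omega$ is $p$-ample, and we can make it ample by adding a divisor from $B$.

Finally, the cohomology sheaves of a fiber object are its cohomology objects for the heart $\Pc(0,1]$, and exact sequences of fiber sheaves are exact in this heart. This gives the last assertion.
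\end{proof}

\section{Slow stability conditions}\label{sec:slow}

In this section we fix a very ample line bundle $L$ on $B$, and show that a slow geometric stability condition can be recovered from its central charge.

\subsection{Slowness}
We say $\sigma$ is \emph{$L$-slow}, or simply \emph{slow}, if $\delta:=\dist(\sigma,\sigma\otimes L)<1$. In this case
\begin{equation}\label{eq:bayer}
 \Pc(\phi)\otimes L\subset\Pc[\phi,\phi+\delta],\qquad \Pc(\phi)\otimes L^{-1}\subset\Pc[\phi-\delta,\phi].
\end{equation}
Indeed, put $W=H^0(B,L)$ and take $F\in\Pc(\phi)$. The Koszul complex of $W\otimes\OO_B\to L$ shows that $F\otimes L$ is an iterated extension of objects $F\otimes L^{-j}[j]$ with $j\ge0$, and these lie in $\Pc(\ge\phi)$. The second inclusion follows by taking orthogonals.

\subsection{Objects killed by sections}
For $s\in W$, let $K_s$ be the cone of $s:L^{-1}\to\OO_X$. If $\sigma$ is slow, then \eqref{eq:bayer} gives
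\begin{equation}\label{eq:kos}
 \Pc(\phi)\otimes K_s\subset\Pc[\phi,\phi+1].
\end{equation}
For a subspace $V\subset W$, let $\Cc_V$ be the class of objects $F$ such that $s_F:F\otimes L^{-1}\to F$ is zero for all $s\in V$. Such an $F$ is supported over the base locus of $V$, and is a direct summand of $F\otimes K_s$ for $s\in V$. Since $s$ is null-homotopic on $K_s$, we have $\Cc_V\otimes K_s\subset\Cc_{V+\CC s}$ for any $s\in W$. We write $W_b$ for the space of sections vanishing at $b\in B$.

The following argument is adapted from \cite[Section 2.3]{Po}.

\begin{lem}\label{lem:killed}
Let $\sigma$ be slow, and let $A\to F\to Q$ be an exact triangle with $A\in\Pc(\ge\phi)$, $Q\in\Pc(\le\phi)$ and $F\in\Cc_V$. Then $A,Q\in\Cc_V$. In particular, $\Cc_V$ is closed under taking HN factors.
\end{lem}

\begin{proof}
Let $s\in V$. As $s_F=0$, the map $s_A$ factors through a map $A\otimes L^{-1}\to Q[-1]$, and $s_Q$ factors through a map $A\otimes L^{-1}[1]\to Q$. Both vanish because $A\otimes L^{-1}[1]\in\Pc(>\phi)$.
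\end{proof}

\begin{lem}\label{lem:fiber}
Let $\sigma\in\Stab(X)$ be slow, and let $\iota:X_b\to X$ be a fiber.
\begin{itemize}
\item[(i)] $\sigma$ induces a stability condition $\sigma_b=(Z\circ\iota_*,\Pc_b)$ as in (Q5). Each object of $\Pc(\phi)\cap\Cc_{W_b}$ is a direct summand of an object of $\iota_*\Pc_b(\phi)$.
\item[(ii)] If $\Pc_b(a,a+1]=\Coh(X_b)$ for some $a$, then $\iota_*$ takes $\sigma_b$-stable objects to $\sigma$-stable objects.
\item[(iii)] If $\sigma$ is geometric with points of phase $a+1$, then $\Pc_b(a,a+1]=\Coh(X_b)$, and all $Z$-stable sheaves are $\sigma$-stable.
\end{itemize}
\end{lem}

\begin{proof}
(i) General sections $s_1,\dots,s_n\in W_b$ cut out a finite scheme $S\subset B$ that is reduced at $b$. By flatness $K=\bigotimes_jK_{s_j}$ is the structure sheaf of $p^{-1}(S)$, which has $\OO_{X_b}$ as a summand. So (Q5) applies, by \eqref{eq:kos}. An object $F\in\Cc_{W_b}$ is a summand of $F\otimes K\cong\iota_*\iota^*F$. If also $F\in\Pc(\phi)$, then it is a summand of the HN factor of phase $\phi$ of $\iota_*\iota^*F$, and this factor lies in $\iota_*\Pc_b(\phi)$.

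(ii) Let $F$ be $\sigma_b$-stable of phase $\phi\in(a,a+1]$, and let $0\to A\to\iota_*F\to Q\to0$ be exact in $\Pc(\phi)$. By Lemma \ref{lem:killed} and (i), $A$ and $Q$ are sheaves on $X_b$. So the sequence comes from $\Pc_b(\phi)$, and $A$ or $Q$ is zero.

(iii) Lemma \ref{lem:geom} gives $\Coh(X_b)\subset\Pc_b(a,a+1]$. An inclusion of bounded hearts is an equality, and (ii) applies.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $\sigma,\sigma'\in\Stab(X)$ be slow and geometric. If they have the same central charge and give the same phase to points, then $\sigma=\sigma'$.
\end{thm}

\begin{proof}
We prove by descending induction on $\dim V$ that $\Pc(\phi)\cap\Cc_V=\Pc'(\phi)\cap\Cc_V$ for all $\phi$. The case $V=0$ is the theorem.

If $V$ has codimension at most one, then either it has no base point and $\Cc_V=0$, or $V=W_b$ for some $b$. In the latter case $\sigma_b=\sigma'_b$ by Lemma \ref{lem:fiber}(iii), and we conclude by Lemma \ref{lem:fiber}(i).

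Otherwise, choose a two-dimensional $V'\subset W$ with $V\cap V'=0$. We first claim that
\begin{equation}\label{eq:van}
 \Hom(A,F)=0\quad\text{for }A\in\Pc'(\psi)\cap\Cc_V,\ F\in\Pc(\phi)\cap\Cc_V,\ \psi>\phi+1 .
\end{equation}
Take $0\ne s\in V'$. The $\sigma'$-HN factors of $A\otimes K_s$ lie in $\Cc_{V+\CC s}$ and have phases $\ge\psi$. By induction $A\otimes K_s\in\Pc(\ge\psi)$, while $F\otimes K_s\in\Pc(\le\phi+1)$. So $\Hom(A\otimes K_s,F\otimes K_s[k])=0$ for $k\le0$. Since $s$ kills $F\otimes K_s$, every map $A\to F\otimes K_s[k]$ extends to $A\otimes K_s$. Hence $\Hom(A,F\otimes K_s[k])=0$ for $k\le0$, and
\[
 s:\Hom(A,F\otimes L^{-1})\to\Hom(A,F)
\]
is an isomorphism for every nonzero $s\in V'$. A pencil of complex square matrices of positive size has a singular member, so \eqref{eq:van} follows.

By \eqref{eq:van}, its symmetric counterpart and Lemma \ref{lem:killed}, an object of $\Cc_V$ that is semistable of phase $\phi$ for one of $\sigma,\sigma'$ has phases in $[\phi-1,\phi+1]$ for the other. We finish as in \cite[Lemma 6.4]{Br1}. Let $0\ne F\in\Pc(\phi)\cap\Cc_V$, and let $A\to F\to Q$ be the triangle given by its first $\sigma'$-HN factor $A$, of phase $a$. Then $Q[-1]\in\Pc(<a)$. If $a>\phi$, it follows that $A\in\Pc[a-1,a)$, which contradicts $Z(A)\in\RR_{>0}e^{i\pi a}$. Thus $F\in\Pc'(\le\phi)$.

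By symmetry, the last $\sigma'$-HN factor of $F$, say of phase $a'$, lies in $\Pc(\le a')$. It receives a nonzero map from $F$, so $a'\ge\phi$. Hence $F\in\Pc'(\phi)$, and the opposite inclusion follows by symmetry.
\end{proof}

\subsection{Tameness}
We say $\sigma$ is \emph{tame} if for each $T\in D^b(X)$ there is a constant $C_T$ with $m_\sigma(T\otimes F)\le C_T\,m_\sigma(F)$ for all $F$. The $\GLt$-action preserves this property, which is a relative of the mass-Hom bounds of \cite{HR}. Full support for Li's construction is studied in \cite{GRRZ,Ch,LiZ}; we include an argument for the statement we need.

\begin{lem}\label{lem:tame}
Let $A$ be very ample on $X$. Let $\sigma$ be a stability condition with the support property on either $\Lambda$ or the lattice of $A$-Hilbert polynomials, and suppose $\dist(\sigma,\sigma\otimes A)<1$. Then $\sigma$ lies in $\Stab(X)$, and is tame and geometric.
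\end{lem}

\begin{proof}
Take $p=\mathrm{id}_X$ and $L=A$. For semistable $F$, the inclusions \eqref{eq:bayer} and the support property give
\[
 m_\sigma(F\otimes A^{\pm1})\le\frac{|Z(F\otimes A^{\pm1})|}{\cos(\pi\delta/2)}\le C\,m_\sigma(F).
\]
By (Q1), the outer inequality holds for all $F$. The objects $T$ for which $C_T$ exists thus form a thick subcategory containing all powers of $A$, which must be $D^b(X)$. Then $|\chi(T\otimes F)|\le C'm_\sigma(T\otimes F)\le C'C_T\,m_\sigma(F)$ for each $T$, and this is the support property on $\Lambda$. Points are stable by Lemma \ref{lem:fiber}(ii).
\end{proof}

\section{Stretching the base and Configuration E}\label{sec:flow}

\subsection{Configuration E}
Fix an elliptic curve $(E,o)$. By \emph{Configuration E} we mean a fibration $p:X\to B$ together with an embedding $B\subset E^M$. We write $a_j:X\to E$ for the $j$-th projection, and put $L_j=a_j^*\OO_E(o)$ and $h_j=c_1(L_j)$. Note that $h_j^2=0$. We assume Configuration E throughout this section and the next.

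The first lemma slightly extends \cite[Lemma 2.3]{Li}.

\begin{lem}\label{lem:E}
Every $\sigma\in\Stab(X)$ satisfies $\Pc(\phi)\otimes L_j\subset\Pc[\phi,\phi+1]$ and $\Pc(\phi)\otimes L_j^{-1}\subset\Pc[\phi-1,\phi]$. In particular,
\begin{equation}\label{eq:pos}
 \Im\frac{Z(h_jF)}{Z(F)}\ge0\quad\text{for every semistable }F\neq0.
\end{equation}
\end{lem}

\begin{proof}
Let $F\in\Pc(\phi)$ and $A\in\Pc(\psi)$ with $\phi>\psi$, and put $R=a_{j*}\mathcal{H}om(F,A)$. By (Q4), $H^k(E,R\otimes\xi)=0$ for $k\le0$ and all $\xi\in\Pic^0(E)$. Write $R$ as a direct sum of objects $R'[-l]$ with $R'$ a nonzero semistable sheaf. If $R'$ has slope in $[0,\infty]$, then $H^0(R'\otimes\xi)\ne0$ for some $\xi$, so $l\ge1$. Otherwise $H^1(R')\neq0$, so $l\ge0$. It follows that $H^0(R(-o))=0=H^{-1}(R(o))$, that is,
\[
 \Hom(F\otimes L_j,A)=0=\Hom(F[1],A\otimes L_j).
\]
These vanishings give both inclusions. Then \eqref{eq:pos} follows from $Z(F\otimes L_j)=Z(F)+Z(h_jF)$.
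\end{proof}

\begin{prop}\label{prop:flow}
Let $\sigma_0=(Z,\Pc)\in\Stab(X)$ and $H=\sum c_jh_j$ with all $c_j\ge0$. The path $Z_t=Z\circ e^{-itH}$, $t\ge0$, lifts to a path $\sigma_t$ in $\Stab(X)$. For every $F$, the mass $m_t(F)=m_{\sigma_t}(F)$ is nondecreasing in $t$.
\end{prop}

\begin{proof}
Let $[0,t_1)$ be the maximal interval on which the lift exists. Whenever $F$ is $\sigma_t$-semistable, \eqref{eq:pos} gives
\[
 \frac{d}{dt}\log|Z_t(F)|=\Im\frac{Z_t(HF)}{Z_t(F)}\ge0 .
\]
Now let $F$ be arbitrary, let $0<t_0<t_1$, and let $F_k$ be the stable factors of the $\sigma_{t_0}$-HN factors of $F$. They remain stable near $t_0$. So for $t$ slightly less than $t_0$ we have $m_t(F)\le\sum|Z_t(F_k)|\le m_{t_0}(F)$. A continuous function with this property is nondecreasing.

Therefore $\|[F]\|\le Cm_0(F)\le Cm_t(F)$ with $C$ independent of $t$. By (Q3), a ball of fixed radius about $Z_t$ lifts through $\sigma_t$ for every $t<t_1$. Hence $t_1=\infty$.
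\end{proof}

\begin{prop}\label{prop:decay}
In Proposition \ref{prop:flow}, suppose all $c_j>0$. There is a constant $C$ such that, for $t\gg0$ and all $j$ and $F$,
\[
 \dist(\sigma_t,\sigma_t\otimes L_j)\le C/t,\qquad m_t(F\otimes L_j^{\pm1})\le e^{C/t}m_t(F).
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:flow}, every path $Z\circ e^{-i\sum t_kh_k}$ in which the $t_k$ are piecewise linear, nondecreasing and initially zero can be lifted. Two such paths with the same endpoint are homotopic through such paths, so their lifts have the same endpoint by the monodromy theorem. Thus $\sigma_t$ is reached from some stability condition by moving along $h_j$ for time $c_jt$. It therefore suffices to treat $H=h_j$, with constants independent of $\sigma_0$. Write $h=h_j$.

\emph{Step 1.} Let $q(v)=\Im\big(Z(hv)\overline{Z(v)}\big)$. We claim that $q(F)\ge0$ whenever $F$ is $\sigma_t$-semistable for some $t\geq0$. For $t=0$ this is \eqref{eq:pos}.

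Put $u_t(F)=Z(hF)/Z_t(F)$. Since $Z_t=Z-itZ\circ h$, we have $q(F)\ge0$ if and only if $u_t(F)$ lies in the convex set $\{\Im u\ge t|u|^2\}$. For semistable $F$, the number $u_t(F)$ is a convex combination of the values of $u_t$ on its stable factors. So if $q(F)<0$, then $q<0$ on one of these factors.

Suppose the claim fails, and let $\mu$ be the infimum of $m_t(F)$ over all counterexamples $(t,F)$. Let $\mu_0>0$ be a lower bound for $m_0$, and hence for every $m_t$, on nonzero objects. Choose a counterexample with $m_t(F)<\mu+\mu_0$, and let $t'\geq0$ be minimal such that $F$ is semistable on $[t',t]$. Then $t'>0$, so $F$ is not $\sigma_{t'}$-stable. One of its stable factors is a counterexample of mass at most $m_{t'}(F)-\mu_0<\mu$, which is absurd.

As $|Z_t(F)|^2=|Z(F)|^2+t^2|Z(hF)|^2+2t\,q(F)$, we conclude that $|u_t(F)|\le1/t$ for all $\sigma_t$-semistable $F$. Note also that $Z_t(F\otimes L_j^{\pm1})=(1\pm u_t(F))Z_t(F)$.

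\emph{Step 2.} Let $t>1$ and $0\neq F\in\Pc_t(\phi)$. Let $A\to F\otimes L_j\to Q$ be the triangle given by the first HN factor $A$, of phase $\psi\in[\phi,\phi+1]$, and suppose $\psi>\phi$. The object $A\otimes L_j^{-1}$ is an extension of $F$ and $Q\otimes L_j^{-1}[-1]$, so by Lemma \ref{lem:E} it lies in $\Pc_t[\psi-1,\phi]$. Hence $1-u_t(A)$ has argument in $[-\pi,-\pi(\psi-\phi)]$, and
\[
 \psi-\phi\le\tfrac1\pi\arcsin\tfrac1t\le\tfrac1{2t}.
\]
This is the first bound. It implies $m_t(F\otimes L_j^{\pm1})\le(1+\frac1t)\,m_t(F)/\cos\frac{\pi}{2t}$ for semistable $F$, and then for all $F$ by (Q1).
\end{proof}

The use of $\Pic^0$ in the next lemma is taken from \cite{FLZ}.

\begin{lem}\label{lem:staygeom}
Suppose the restriction of the central charge to $\Lambda_p$ is constant along a path in $\Stab(X)$. If one point of the path is geometric, then all of them are.
\end{lem}

\begin{proof}
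By (Q2) it suffices to show that a limit $\sigma$ of geometric points of the path is geometric. Each $\OO_x$ is $\sigma$-semistable. By (Q4), the divisible group $\Pic^0(E^M)$ permutes its finitely many stable factors, and so it fixes each of them.

Let $F$ be a cohomology sheaf of such a factor, and let $A$ be ample on $X$. Then $R^0a_{j*}(F\otimes A^k)$ is invariant under $\Pic^0(E)$. Taking determinants, we see that it has rank zero for all $j$ and $k$. Hence the factors are fiber objects. At nearby points of the path they therefore remain stable, with unchanged phase. Some of these points are geometric, so there is only one factor.
\end{proof}

\section{Concentration on the fibers}\label{sec:conc}

In this section $\sigma_0$ is tame, all $c_j$ are positive, and $\sigma_t$ is the path from Proposition \ref{prop:flow}. We show that a charge vanishing on $\Lambda_p$ is negligible for $\sigma_t$ when $t$ is large.

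\subsection{The function $\nu$}
For $T\in D^b(X)$, put
\[
 \nu(T)=\lim_{t\to\infty}\ \sup_{F\ne0}\frac{m_0(T\otimes F)}{m_t(F)} .
\]
The supremum is finite by tameness and is nonincreasing in $t$, so the limit exists. By (Q1), $\nu$ is invariant under shifts, is subadditive on triangles, and does not increase on passing to a direct summand. By Proposition \ref{prop:decay}, $\nu(T\otimes L_j)=\nu(T)$. These properties bound $\nu(T)$ in terms of data on the fibers:

\begin{lem}\label{lem:nu}
There are line bundles $A_0,\dots,A_J$ on $X$ and a constant $C$ such that
\[
 \nu(T)\le C\Big(1+\sum_l\rk p_*(T\otimes A_l)\Big)
\]
for every vector bundle $T$ with $R^1p_*(T\otimes A_l)=0$ for all $l$.
\end{lem}

\begin{proof}
First let $V$ be a vector bundle of rank $r$ on $B$. After twisting by a power of the ample bundle $\bigotimes_jL_j$, it is generated by $r+n$ general sections, and the kernel is a vector bundle of rank $n$. Repeating this, we obtain an exact sequence
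\[
 0\to V'\to V_n\to\dots\to V_0\to V\to0,
\]
where $V_0$ is a direct sum of $r+n$ powers of $\bigotimes_jL_j$, and each other $V_k$ is a direct sum of $2n$ such powers. Since $\Ext^{n+1}(V,V')=0$, the bundle $V$ is a summand of the complex $V_\bullet$. Hence
\begin{equation}\label{eq:base}
 \nu(T'\otimes p^*V)\le(r+n+2n^2)\,\nu(T')\quad\text{for all }T'\in D^b(X).
\end{equation}

Next, put $J=\dim X+1$ and choose an exact sequence
\[
 0\to K\to P_J\to\dots\to P_0\to\OO_\Delta\to0
\]
on $X\times_BX$, in which $P_l$ is a direct sum of copies of $A_l\boxtimes A_l$ for a line bundle $A_l$ on $X$. Apply the functor $\mathrm{pr}_{2*}(\mathrm{pr}_1^*T\otimes-)$ to the triangle $P_\bullet\to\OO_\Delta\to K[J+1]$. The middle term becomes $T$. The last term becomes a complex with cohomology in degrees $\le-J$, which receives no nonzero map from $T$. So $T$ is a summand of the image of $P_\bullet$.

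By flat base change, the image of $A_l\boxtimes A_l$ is $A_l\otimes p^*p_*(T\otimes A_l)$, and $p_*(T\otimes A_l)$ is a vector bundle by hypothesis. The lemma now follows from \eqref{eq:base}.
\end{proof}

\begin{prop}\label{prop:conc}
If a charge $U$ vanishes on $\Lambda_p$, then $\|U\circ e^{-itH}\|_{\sigma_t}\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}
We first show that $\|U\|_{\sigma_t}\to0$. The vectors $[F]/m_t(F)$ form a bounded set, so it suffices to prove that any limit $v$ of such vectors, with $t\to\infty$, lies in $\Lambda_p\otimes\RR$. The support property of $\sigma_0$ gives a constant $C$ with
\begin{equation}\label{eq:chi}
 |\chi([T]\cdot v)|\le C\,\nu(T)\quad\text{for all }T.
\end{equation}
Write $\ch(v)\,\mathrm{td}_X=\sum_jw_j$, where $w_j$ is a real numerical class of dimension $j$.

\emph{Step 1: $w_j=0$ for $j>d$.} Let $j$ be maximal with $w_j\ne0$, and suppose $j>d$. Let $\Ec$ be an ample vector bundle of rank $r$ on $X$. By relative Serre vanishing on $\PP(\Ec)$, Lemma \ref{lem:nu} applies to $\mathrm{Sym}^k\Ec$ for $k\gg0$. The fibers of $\PP(\Ec)\to B$ have dimension $r-1+d$, so $\nu(\mathrm{Sym}^k\Ec)=O(k^{r-1+d})$. On the other hand, Riemann-Roch for $\PP(\Ec)\to X$ gives
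\[
 \chi([\mathrm{Sym}^k\Ec]\cdot v)=\frac{k^{r-1+j}}{(r-1+j)!}\,s_j(\Ec)\cdot w_j+O(k^{r-2+j}),
\]
where $s_j(\Ec)$ is the $j$-th complete symmetric function of the Chern roots. By \eqref{eq:chi}, $s_j(\Ec)\cdot w_j=0$.

Apply this to $\Ec^{\oplus l}$ for all $l\geq1$. We have
\[
 \sum_{k\geq0}s_k(\Ec^{\oplus l})=\exp\Big(l\sum_{k\ge1}(k-1)!\,\ch_k(\Ec)\Big),
\]
and the term linear in $l$ gives $\ch_j(\Ec)\cdot w_j=0$. Ample bundles span $\Lambda_\QQ$, because for a bundle $\Ec'$ and an ample line bundle $A$, the class of $\Ec'\otimes A^k$ is a polynomial in $k$. Hence $w_j=0$, a contradiction.

\emph{Step 2.} If $d=0$, then $v$ is a multiple of the class of a point, as required. Suppose $d=1$. Choose a line bundle $A$ such that all the $A\otimes A_l\otimes\omega_X^{-1}$ are ample, and let $P$ be a line bundle of degree zero on every curve contracted by $p$. By relative Kodaira vanishing, Lemma \ref{lem:nu} applies to $A\otimes P^k$ for all $k$, and the ranks appearing in it do not depend on $k$. So
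\[
 \chi([A\otimes P^k]\cdot v)=k\,c_1(P)\cdot w_1+\chi([A]\cdot v)
\]
is bounded, and $c_1(P)\cdot w_1=0$. Thus $w_1$ lies in the real span of the contracted curves, and $v\in\Lambda_p\otimes\RR$. This proves $\|U\|_{\sigma_t}\to0$.

\emph{Step 3.} Put $k=\lceil t\rceil$ and $z_j=-itc_j/k$. Since $h_j^2=0$,
\[
 e^{-itH}=\prod_j\big((1-z_j)+z_je^{kh_j}\big).
\]
This is a linear combination, with bounded coefficients, of the operators of tensoring with $\bigotimes_{j\in I}L_j^k$ for $I\subset\{1,\dots,M\}$. By Proposition \ref{prop:decay}, each of these increases $m_t$ by at most a bounded factor. So $\|U\circ e^{-itH}\|_{\sigma_t}\le C'\|U\|_{\sigma_t}$ for $t\gg0$.
\end{proof}

\section{Stability conditions with prescribed central charge}\label{sec:exist}

We now drop Configuration E.

\begin{thm}\label{thm:exist}
Let $p:X\to B$ be a fibration, $L$ a very ample line bundle on $B$, $H$ an ample $\RR$-divisor on $B$, and $Z$ a positive charge. For all $t\gg0$, there is an $L$-slow geometric stability condition in $\Stab(X)$ with central charge $Z\circ e^{-itH}$.
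\end{thm}

\begin{proof}
We run the following argument first for $d=0$ and then for $d=1$. Only Step 2 differs between the two cases.

\emph{Step 1: a cover.} Write $H$ as a positive combination of very ample divisors, one of which is $L$. They give an embedding of $B$ in $\PP=\prod_k\PP^{M_k}$. With $M=\sum M_k$, consider the finite flat map
\[
 E^M\to(\PP^1)^M\to\textstyle\prod_k\mathrm{Sym}^{M_k}\PP^1=\PP .
\]
It is the quotient by $\Gamma=\prod_k\{\pm1\}^{M_k}\rtimes S_{M_k}$. Move $B$ by a general element of $\prod_k\mathrm{PGL}(M_k+1)$. Then $B'=B\times_\PP E^M$ and $X'=X\times_\PP E^M$ are smooth by Kleiman's transversality theorem. They are connected by the Fulton-Hansen theorem \cite{FH}, applied to one factor of $\PP$ at a time. So $p':X'\to B'$ is in Configuration E.

Let $\rho:X'\to X$ be the projection. Then $\rho^*H=\sum c_jh_j$ with all $c_j>0$, and $\rho^*L$ is a product of powers of the $L_j$. The class $\kappa$ of $\rho_*\OO_{X'}$ is invertible in $\Lambda_\QQ$ and is pulled back from $B$. Put
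\[
 Z'(v)=Z(\kappa^{-1}\rho_*v).
\]
This charge is $\Gamma$-invariant and satisfies $Z'\circ\rho^*=Z$. On $\Lambda_{p'}$ it equals $(\deg\rho)^{-1}Z\circ\rho_*$. By Riemann-Roch it is therefore positive, say $Z'=c'Z_{\omega',\beta'}$ on $\Lambda_{p'}$.

\emph{Step 2: a starting point.} There is a tame geometric $\sigma_0\in\Stab(X')$ whose central charge $Z^0$ agrees with $Z'$ on $\Lambda_{p'}$. For $d=0$, use (Q7), Lemma \ref{lem:tame} and the $\CC$-action.

For $d=1$, apply the case $d=0$ of the theorem to $X'$, with any very ample line bundle, the ample class $\omega'$, and the charge $-\int e^{-\beta'}\ch$. This gives a geometric stability condition with central charge $Z_{\lambda\omega',\beta'}$ for some $\lambda>0$, which is tame by Lemma \ref{lem:tame}. Now use the $\GLt$-action to divide the imaginary part by $\lambda$ and then multiply by $c'$.

\emph{Step 3: correcting the charge.} Let $\sigma_t$ be the path from $\sigma_0$ in the direction $\rho^*H$. Apply Proposition \ref{prop:conc} to $U=Z'-Z^0$. By (Q3), for $t\gg0$ we can deform $\sigma_t$, along a segment of charges, to a stability condition $\tau_t=(Z'\circ e^{-it\rho^*H},\Pc')$ with $\dist(\sigma_t,\tau_t)<\frac1{10}$. The charge is constant on $\Lambda_{p'}$ all the way from $\sigma_0$ to $\tau_t$, so $\tau_t$ is geometric by Lemma \ref{lem:staygeom}.

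The line bundle $L'=\bigotimes_jL_j^4$ is very ample on $B'$ and $\Gamma$-invariant. By Proposition \ref{prop:decay}, for $t\gg0$ we have
\begin{equation}\label{eq:slowup}
 \dist(\tau_t,\tau_t\otimes L')<1,\qquad \dist(\tau_t,\tau_t\otimes\rho^*L)<1 .
\end{equation}
Theorem \ref{thm:rigid}, applied with $L'$, shows that $\gamma^*\tau_t=\tau_t$ for all $\gamma\in\Gamma$.

\emph{Step 4: descent.} This step follows \cite{Li}. The structure sheaf of $E^M\times_\PP E^M$ has a filtration whose factors are line bundles $N_1\boxtimes\dots\boxtimes N_M$, with all $\deg N_j\le0$, on the graphs of elements of $\Gamma$. Indeed, the corresponding statement for $(\PP^1)^M\to\PP$ follows from \cite[Corollary 4.2]{Li}. We pull that filtration back to $E^M\times E^M$ and refine it, using that the structure sheaf of $E\times_{\PP^1}E$ is an extension of line bundles of degrees $0$ and $-4$ on the graphs of $\pm1$.

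The factors are flat over $\PP$, so base change gives a similar filtration of $\OO_{X'\times_XX'}$, which is the kernel of $\rho^*\rho_*$. By $\Gamma$-invariance, (Q4) and Lemma \ref{lem:E}, we get $\rho^*\rho_*\Pc'(\phi)\subset\Pc'(\le\phi)$. Thus (Q6) produces $\sigma\in\Stab(X)$ with central charge $Z\circ e^{-itH}$, and $\sigma$ is $L$-slow by \eqref{eq:slowup}.

Finally, $\rho^*\OO_x$ is a sheaf of finite length, so $\OO_x$ is $\sigma$-semistable. Suppose $0\to A\to\OO_x\to Q\to0$ is exact in its slice. The stable factors of $\rho^*A$ and $\rho^*Q$ are skyscraper sheaves. As $\rho$ is faithfully flat, $A$ and $Q$ are sheaves, and so one of them is zero. Hence $\sigma$ is geometric.
\end{proof}

\section{Elliptic fibrations: the correspondence}\label{sec:corr}

\subsection{The stability conditions $\sigma_{Z,t}$}
From now on $d=1$, the very ample line bundle $L$ on $B$ is fixed, and $H=c_1(L)$. For a positive charge $Z$ and $t\gg0$, we let $\sigma_{Z,t}$ be the slow geometric stability condition with central charge $Z\circ e^{-itH}$ for which points have phase in $(-1,1]$. It exists and is unique by Theorems \ref{thm:exist} and \ref{thm:rigid}.

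We say a fibration is \emph{integral elliptic} if all its fibers are integral curves of arithmetic genus one. No section is required.

\subsection{$L$-equivalences}\label{para:Leq}
Given fibrations $p:X\to B$ and $q:Y\to B$, we call an exact equivalence $\Phi:D^b(X)\to D^b(Y)$ an \emph{$L$-equivalence} if $\Phi(F\otimes L)\cong\Phi(F)\otimes L$ for all $F$. Every relative Fourier-Mukai transform, meaning an equivalence whose kernel is pushed forward from $X\times_BY$, is an $L$-equivalence. If $p^*L$ is a power of $\omega_X$, then so is every autoequivalence of $D^b(X)$.

An $L$-equivalence preserves slowness and commutes with the action of $H$ on numerical classes. It also preserves fiber objects, since these are the objects with $F\otimes L\cong F$.

\begin{lem}\label{lem:integral}
On an integral elliptic fibration, every slow stability condition is geometric.
\end{lem}

\begin{proof}
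On an integral projective curve of arithmetic genus one, the locally finite numerical stability conditions form a single $\GLt$-orbit. This is \cite[Theorem 9.1]{Br1} for smooth curves and is proved in \cite{BK} for singular ones. So each $\sigma_b$ satisfies the hypothesis of Lemma \ref{lem:fiber}(ii), and points are $\sigma_b$-stable.
\end{proof}

\begin{thm}\label{thm:corr}
Let $\Phi:D^b(X)\to D^b(Y)$ be an $L$-equivalence and $Z$ a positive charge on $X$. The following are equivalent.
\begin{itemize}
\item[(a)] For each $y\in Y$, the object $\Phi^{-1}\OO_y$ is a shift of a $Z$-stable sheaf.
\item[(b)] The charge $Z\circ\Phi^{-1}$ is positive, and for all $t\gg0$ we have
\[
 \Phi\cdot\sigma_{Z,t}=\sigma_{Z\circ\Phi^{-1},t}\cdot(2k)\quad\text{for some }k\in\ZZ.
\]
\end{itemize}
If $Y\to B$ is integral elliptic, then (a) and (b) hold for all $\Phi$ and $Z$.
\end{thm}

\begin{proof}
Let $t\gg0$. The stability condition $\Phi\cdot\sigma_{Z,t}$ is slow, with central charge $(Z\circ\Phi^{-1})\circ e^{-itH}$. By Lemmas \ref{lem:geom} and \ref{lem:fiber}(iii), a fiber object is $\sigma_{Z,t}$-stable exactly when it is a shift of a $Z$-stable sheaf. So (a) says that $\Phi\cdot\sigma_{Z,t}$ is geometric, which clearly follows from (b).

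Conversely, suppose $\Phi\cdot\sigma_{Z,t}$ is geometric. As $e^{-itH}$ is the identity on fiber classes, $Z\circ\Phi^{-1}$ is positive by Lemma \ref{lem:geom}. Then Theorem \ref{thm:rigid} gives (b). The last assertion follows from Lemma \ref{lem:integral}.
\end{proof}

Under (b), an object $F$ of any class is $\sigma_{Z,t}$-semistable if and only if $\Phi F$ is $\sigma_{Z\circ\Phi^{-1},t}$-semistable, and likewise for stable objects.

\section{Applications: Gepner equations}\label{sec:gepner}

We say $\sigma\in\Stab(X)$ is a \emph{Gepner point} for a group $G$ of autoequivalences if for each $\Phi\in G$ there is $s\in\CC$ with $\Phi\cdot\sigma=\sigma\cdot(s)$.

\begin{thm}\label{thm:gepner}
Let $p:X\to B$ be a fibration and $G$ a group of $L$-autoequivalences of $D^b(X)$. Consider the conditions:
\begin{itemize}
\item[(G1)] The image of $G$ in $\mathrm{GL}(\Lambda)$ is finite.
\item[(G2)] There is a positive charge $Z$ such that, for each $\Phi\in G$, the charges $Z\circ\Phi$ and $Z$ are proportional on $\Lambda_p$, and every $\Phi^{-1}\OO_x$ is a shift of a $Z$-stable sheaf.
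\end{itemize}
Then the following hold.
\begin{itemize}
\item[(i)] $G$ has a geometric Gepner point if and only if (G1) and (G2) hold. In that case there is a positive charge $\overline Z$ such that $\sigma_{\overline Z,t}$ is a Gepner point for all $t\gg0$.
\item[(ii)] Suppose $p$ is integral elliptic. Then (G1) implies (G2), and $G$ has a Gepner point if and only if (G1) holds.
\end{itemize}
\end{thm}

\begin{proof}
Let $\sigma$ be any Gepner point. Each $\Phi\in G$ multiplies all masses by one constant. The infimum of the masses of nonzero objects is positive, so this constant is $1$. Thus, for each $R$, the group $G$ permutes the classes of objects of mass at most $R$. These classes form a finite set, which spans $\Lambda$ when $R$ is large. So (G1) is always necessary. If $\sigma$ is geometric, then its central charge satisfies (G2) by Lemma \ref{lem:geom}.

Now assume (G1) and (G2), and let $\overline G$ be the image of $G$ in $\mathrm{GL}(\Lambda)$. There is a character $\theta$ of $\overline G$ with $Z\circ\Phi=\theta(\Phi)Z$ on $\Lambda_p$. Put
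\[
 \overline Z=\frac1{|\overline G|}\sum_{\Phi\in\overline G}\theta(\Phi)^{-1}Z\circ\Phi .
\]
This charge agrees with $Z$ on $\Lambda_p$, so it is positive and has the same stable sheaves. It satisfies $\overline Z\circ\Phi=\theta(\Phi)\overline Z$ on all of $\Lambda$.

Take any $t$ for which $\sigma=\sigma_{\overline Z,t}$ exists, and any $\Phi\in G$. Then $\Phi\cdot\sigma$ is slow, and it is geometric by Lemma \ref{lem:fiber}(iii). Its central charge is $\theta(\Phi)^{-1}$ times that of $\sigma$. Choose $s\in\RR$ with $e^{i\pi s}=\theta(\Phi)$ so that points have the same phase for $\Phi\cdot\sigma$ and $\sigma\cdot(s)$. Theorem \ref{thm:rigid} gives $\Phi\cdot\sigma=\sigma\cdot(s)$. This proves (i).

For (ii), it remains to deduce (G2) from (G1). Here $\Lambda_p$ has rank two. A charge is positive exactly when it restricts to an isomorphism $\Lambda_p\otimes\RR\to\CC$ inducing a certain fixed orientation. By Theorem \ref{thm:corr}, the finite group $\overline G$ preserves this orientation, so it acts by rotations for some inner product. Let $Z$ be any charge restricting to an oriented isometry. Then $Z\circ\Phi$ is proportional to $Z$ on $\Lambda_p$, and the condition on $\Phi^{-1}\OO_x$ holds by Theorem \ref{thm:corr}.
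\end{proof}

\begin{rem}
If a nonzero power of $\omega_X$ is the pullback of an ample line bundle on $B$, then by \ref{para:Leq} the theorem applies to every subgroup of $\mathrm{Aut}(D^b(X))$.

Part (ii) fails on every relatively minimal elliptic surface with a reducible fiber. Let $C$ be a component of such a fiber. The square of the spherical twist in $\OO_C$ is an $L$-equivalence acting trivially on $\Lambda$. It fixes $\OO_x$ for $x\notin C$ and sends $\OO_C$ to $\OO_C[-2]$, so it has no Gepner point.
\end{rem}

On an elliptic curve, every autoequivalence preserves slope stability up to the $\GLt$-action. Over a base of positive dimension the situation is different:

\begin{prop}\label{prop:GL}
Let $p$ be integral elliptic and $\Phi$ an $L$-autoequivalence. The equation $\Phi\cdot\sigma=\sigma\cdot g$ has a solution with $\sigma$ slow and $g\in\GLt$ if and only if $\Phi$ has finite order on $\Lambda$.
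\end{prop}

\begin{proof}
Sufficiency is part of Theorem \ref{thm:gepner}. Conversely, take a solution and write $g=(T,f)$, so that $Z\circ\Phi=TZ$ and $\Phi\Pc(\phi)=\Pc(f(\phi))$. By Lemmas \ref{lem:integral} and \ref{lem:geom}, $Z$ identifies $\Lambda_p\otimes\RR$ with $\CC$, so $T$ is conjugate to an element of $\mathrm{SL}(2,\ZZ)$. If $T$ has finite order, then $\sigma$ is a Gepner point for a power of $\Phi$, and we are done.

Otherwise $T$ is parabolic or hyperbolic. Replacing $\Phi$ by a shift of $\Phi^2$, we may assume that $f$ has a fixed point $\phi_0$. We claim that tensoring with $L$ preserves $\Pc(\le\phi_0)$. If not, there is $F\in\Pc(\phi)$ with $\phi\le\phi_0<\psi:=\phi^+(F\otimes L)$. Applying \eqref{eq:bayer} to $\Phi^kF$ gives
\[
 f^k(\psi)-f^k(\phi)\le\delta<1\quad\text{for all }k\in\ZZ.
\]
In the parabolic case this is impossible, since $f^k(\phi)\le\phi_0$ and $\sup_kf^k(\psi)\ge\phi_0+1$. In the hyperbolic case we have $\phi<\phi_0$, as otherwise the masses of the $\Phi^kF$ would accumulate at zero. One of $f^{\pm1}$ pushes points away from $\phi_0$ towards the two neighbouring fixed points. These differ by $1$, which is again a contradiction.

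By the claim and \eqref{eq:bayer}, tensoring with $L^{\pm1}$ preserves the heart $\Pc(\phi_0,\phi_0+1]$. The function $\ell=\Im(e^{-i\pi\phi_0}Z)$ is nonnegative on this heart. Let $C\subset B$ be a smooth curve cut out by $n-1$ sections of $L$, and let $\iota:p^{-1}(C)\to X$ be the inclusion. By \eqref{eq:kos} and (Q5), the objects $F$ with $\iota_*F\in\Pc(\phi_0,\phi_0+1]$ form a bounded heart. For such an $F$, the function $k\mapsto\ell(\iota_*F\otimes L^k)$ on $\ZZ$ is affine and nonnegative, hence constant. So $\ell(H\cdot\iota_*F)=0$ for all $F\in D^b(p^{-1}(C))$. These classes span $\Lambda_p\otimes\RR$, which contradicts the positivity of $Z$.
\end{proof}

\subsection{Weierstra{\ss} fibrations}
Let $p$ be integral elliptic with a section $\Theta$, and put $\LL=(R^1p_*\OO_X)^*$, so that $\OO_\Theta(\Theta)\cong\OO_\Theta\otimes\LL^{-1}$. The Poincar\'e transform $\Phi$ is the autoequivalence with kernel $\mathcal I_\Delta\otimes(\OO_X(\Theta)\boxtimes\OO_X(\Theta))\otimes\LL$ on $X\times_BX$ \cite[Section 6.2.3]{BBH}.

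\begin{cor}\label{cor:weier}
Let $p:X\to B$ be a Weierstra{\ss} fibration as above, of any dimension.
\begin{itemize}
\item[(i)] For $\Psi=\OO_X(-\Theta)\otimes\Phi[1]$, there is a geometric $\sigma\in\Stab(X)$ with $\Psi\cdot\sigma=\sigma\cdot(\frac13)$.
\item[(ii)] For $N\in\Pic(B)$, the functor $\Phi_N=N\otimes\Phi[1]$ has a Gepner point if and only if $N^2$ is numerically equivalent to $\LL$. In that case there is a geometric $\sigma\in\Stab(X)$ with $\Phi_N\cdot\sigma=\sigma\cdot(\frac12)$.
\end{itemize}
\end{cor}

\begin{proof}
Suppose first that $\Xi$ is a relative Fourier-Mukai autoequivalence fixing $\OO_X$ and $\OO_\Theta$. It commutes with tensoring by objects from $B$, so it fixes each $\OO_{X_b}$ and each $\OO_{\Theta\cap X_b}$. By Theorem \ref{thm:corr}, every $\Xi\OO_x$ is then a shift of a sheaf having the class of a point. The shift is zero, because all the $\Xi\OO_x$ have the same phase. Hence $\Xi\cong\alpha_*$ for an automorphism $\alpha$ of $X$ \cite[Corollary 5.23]{Hu}. As $\alpha$ preserves $\Theta$ and each fiber, it is an automorphism of the generic fiber as an elliptic curve, and so has finite order.

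The object $\Psi F\otimes\LL^{-1}$ is the cone of $p^*p_*F(\Theta)\to F(\Theta)$. Using $p_*\OO_X=\OO_B\oplus\LL^{-1}[-1]$ and $p_*\OO_X(\Theta)=\OO_B$, we find that $\Psi$ acts by
\[
 \OO_X(-\Theta)\mapsto\OO_X\mapsto\OO_\Theta\mapsto\OO_X(-\Theta)[1].
\]
So the first paragraph applies to $\Psi^3[-1]$, and $\Psi$ has finite order on $\Lambda$. Theorem \ref{thm:gepner} gives a geometric $\sigma$ and a real $s$ with $\Psi\cdot\sigma=\sigma\cdot(s)$. Since $\Psi^3$ raises the phase of points by $1$, we have $s=\frac13$.

The same formulas give $\Phi\OO_\Theta=\OO_X$ and $\Phi\OO_X=\OO_\Theta\otimes\LL^{-1}[-1]$. Hence $\Phi_N^2[-1]\cong N^2\otimes\LL^{-1}\otimes\alpha_*(-)$, where $\alpha$ is an automorphism over $B$ of finite order. Tensoring with a line bundle is unipotent on $\Lambda$, so $\Phi_N$ has finite order on $\Lambda$ exactly when $N^2\otimes\LL^{-1}$ is numerically trivial. Part (ii) now follows from Theorem \ref{thm:gepner}, with $2s=1$.
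\end{proof}

\end{document}
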